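\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\Spc{\mathcal{S}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\colim}{colim}

\title{Model categories in which every object is\\ fibrant and cofibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

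\begin{document}
\maketitle

\begin{abstract}
Up to Quillen equivalence, all objects of a combinatorial model category can be made cofibrant, and they can also all be made fibrant. In this paper we ask whether both can be achieved at once. We prove that every presentable $\infty$-category has a combinatorial model in which all objects are fibrant and all but the terminal one are cofibrant. This single exception is unavoidable in general. We remove it for three large classes of $\infty$-categories. In particular, spaces, spectra, ring spectra and $\infty$-categories all have combinatorial models in which every object is fibrant and cofibrant. The models are cut out of a transfinite tower of Grothendieck constructions.
\end{abstract}

\tableofcontents

\section{Introduction}

Every simplicial set is cofibrant and every topological space is fibrant, but in neither of the standard models for homotopy types is every object both. In a model category with both properties nothing needs to be resolved. Every weak equivalence is a homotopy equivalence, and the homotopy category is the quotient of the model category by the homotopy relation. Small categories and chain complexes over a field are familiar examples. So is Str{\o}m's model category~\cite{Str}, but it does not present the $\infty$-category of spaces.

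By theorems of Dugger~\cite{Dug}, Nikolaus~\cite{Nik} and Bourke--Henry~\cite{BH}, either property alone can be arranged for any combinatorial model category. This leaves the question of which homotopy theories admit a model with both. To our knowledge the answer was not known even for spaces or for spectra. One cannot simply pass to the full subcategory of fibrant-cofibrant objects, since it usually has neither equalizers nor coequalizers.

Let $\C$ be a presentable $\infty$-category with initial object $\emptyset$ and terminal object $1$. Recall that $\emptyset$ is \textbf{strict} if every map into it is an equivalence, and that $1$ is \textbf{strict} if every map out of it is an equivalence. We will say that $\C$ is \textbf{punctual} if $\emptyset$ is strict and every map $1\to\colim_i X_i$ into a small colimit factors, up to homotopy, through some $X_i$. Spaces and $\infty$-categories are examples.

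\begin{main}
Let $\C$ be a presentable $\infty$-category.
\begin{enumerate}[(1)]
\item $\C$ is presented by a combinatorial model category in which every object is fibrant and every non-terminal object is cofibrant.
\item If $\C$ is pointed, or punctual, or has a strict terminal object, then $\C$ is presented by a combinatorial model category in which every object is fibrant and cofibrant.
\item The $\infty$-category of bipointed spaces is not presented by any model category in which every object is fibrant and the terminal object is cofibrant.
\end{enumerate}
\end{main}

In the punctual case, the integral model structure of Harpaz and Prasma~\cite{HP} on a \textbf{Grothendieck construction} provides a presentation of $\C$ in which distinct points of an object are disjoint. In all cases, over a presentation of $\C$ we build a tower of Grothendieck constructions whose fibers record \textbf{fillers} for extension problems. Homotopy types are read off in the base, and so they are easy to follow through pushouts.

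Inside the total category we consider the objects in which every extension problem has exactly one filler and the fillers are independent of one another. The first condition makes these objects fibrant, and the second makes them cofibrant. The heart of the paper is the proof that they are closed under limits (Theorem~\ref{t:limits}), so that they form a locally presentable category of their own.

Here is why a whole tower is needed. Think of a filler as a composite $a\cdot x$ of two paths. If the terminal object is cofibrant, a constant path $e$ must satisfy $e\cdot e=e$. An infinite product then contains infinite chains $x_0=a_0\cdot x_1$, $x_1=a_1\cdot x_2,\dots$, and so is not freely generated. Declaring such objects cofibrant creates new trivial cofibrations. These need new fillers, which in turn create new chains. We will show that the process closes up.

\subsection{Relation to other works}
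Chosen fillers, and the free completion of a partial choice of fillers, are due to Nikolaus~\cite{Nik}. The dual construction was studied by Ching and Riehl~\cite{CR}. Bourke and Henry~\cite{BH} combine the two, and show that every combinatorial weak model category is Quillen equivalent to a combinatorial model category in which all objects are fibrant. These are the closest earlier results, and they yield one of the two properties at a time. Known examples with both properties, such as Lack's trivial model structures on $2$-categories~\cite{Lac} or stable module categories, start from a category which is already strictly bicomplete and has the correct mapping spaces.

Our locally free structures are a nested, infinitary version of the locally free algebras of Mal'cev~\cite{Mal}, and the collapses of \S\ref{ss:collapse} are modelled on the collapsing of term graphs~\cite{Plu}. In the punctual case we treat the set of points of an object as a base to be dealt with first, as is done for sets of objects in~\cite{Roi} and~\cite{Sta}. Part (3) of the Main Theorem is elementary. An observation of this kind may well be known, and we claim no priority for it.

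\subsection{Future work}
We leave the following questions open.
\begin{enumerate}
\item Exactly which presentable $\infty$-categories satisfy the conclusion of (2)? Does every $\infty$-topos?
\item Can the models in (2) be chosen to be simplicial, or monoidal?
\end{enumerate}

\subsection{Organization}
In \S\ref{s:prelim} we recall the results that we quote and choose a presentation of $\C$. In \S\ref{s:fillers} we build the tower of Grothendieck constructions and define locally free structures. In \S\ref{s:completion} we show that these can be completed without changing their homotopy type, and that the complete ones are closed under limits. The model structure is constructed in \S\ref{s:model}. In \S\ref{s:examples} we give examples, treat strict terminal objects, and prove part (3).

\section{Preliminaries}\label{s:prelim}

\subsection{Model categories and the Grothendieck construction}\label{ss:quoted}
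A model category \textbf{presents} its $\infty$-categorical localization at the weak equivalences. We will use the following three results.

\begin{thm}[{\cite[\S 3]{HP}}]\label{t:hp}
Let $\F$ be a pseudo-functor from a model category to model categories and Quillen adjunctions $f_!\dashv f^*$. Assume that $\F$ is \textbf{relative}: it sends weak equivalences to Quillen equivalences. Assume also that it is \textbf{proper}: $f_!$ (resp.\ $f^*$) preserves weak equivalences when $f$ is a trivial cofibration (resp.\ trivial fibration). Then $\int\F$ carries the \textbf{integral model structure}. A map $(A,X)\to(B,Y)$ over $f$ is a cofibration if $f$ and $f_!X\to Y$ are, a fibration if $f$ and $X\to f^*Y$ are, and a weak equivalence if $f$ and $X\to f^*(Y^{\mathrm{fib}})$ are.
\end{thm}

\begin{thm}[{\cite[Theorem 2.48]{AR}}]\label{t:ar}
A full subcategory of a locally $\lambda$-presentable category which is closed under limits and $\lambda$-filtered colimits is reflective and locally presentable.
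\end{thm}

\begin{thm}[{\cite[Theorem 2.1.19]{Hov}}]\label{t:hov}
Let $I,J$ be sets of maps in a locally presentable category, and let $\W$ be a subcategory closed under retracts and two-out-of-three. Suppose that
\[
J\text{-cell}\subseteq\W\cap I\text{-cof},\qquad I\text{-inj}\subseteq\W\cap J\text{-inj},\qquad \W\cap I\text{-cof}\subseteq J\text{-cof}.
\]
Then $I$ and $J$ generate a model structure with weak equivalences $\W$.
\end{thm}

We also use freely the standard facts on presentable $\infty$-categories, simplicial presheaves and Bousfield localization in~\cite[\S\S 4.2.4, 5.5.1, A.3.3, A.3.7]{Lur}.

\subsection{Separating points}

\begin{lem}\label{l:separate}
Every small $\infty$-category with a terminal object is modelled by a small simplicial category $\A$ with an object $t$ such that, for all $a\in\A$, we have $\Map(a,t)\cong\Delta^0$ and $a\to t$ is an epimorphism in the underlying category.
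\end{lem}
\begin{proof}
Let $\N$ be the injective model category of simplicial presheaves on some simplicial model of the given $\infty$-category. Regard simplicial sets $S$ as constant presheaves. The coslice functor $S\mapsto\N_{S/}$ is proper, and it is relative because $\N$ is left proper (see~\cite[\S 6.1]{HP}). Let $\G=\int_S\N_{S/}$ carry the integral model structure. Fibrations, weak equivalences and cotensors of pairs $(S,X)$ are given componentwise, so $\G$ is a simplicial model category. A pair $(S,X)$ is cofibrant exactly when $S\to X$ is a monomorphism.

The functor $(S,X)\mapsto X$ has a simplicial right adjoint $X\mapsto(\Map(1,X),X)$, which is right Quillen. For each object of the given $\infty$-category choose a fibrant model $X$ of its representable presheaf, and then a cofibrant replacement of $(\Map(1,X),X)$ by a trivial fibration. For the terminal object choose $t=(\Delta^0,1)$, which is already cofibrant. Let $\A\subseteq\G$ be spanned by the chosen pairs. By adjunction it has the correct mapping spaces.

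A map $t\to(S,X)$ is a vertex of $S$. When $(S,X)$ is cofibrant, distinct vertices give sections of $X$ with disjoint images. Since all the chosen presheaves are non-empty, each map $a\to t$ is an epimorphism in $\A$.
\end{proof}

\subsection{The base category}\label{ss:base}
Fix a presentable $\infty$-category $\C$. Choose a regular cardinal $\mu$ such that $\C$ is $\mu$-accessible and $1$ is $\mu$-compact. We will treat three cases in parallel.
\begin{enumerate}[(a)]
\item $\C$ is arbitrary. Let $\A$ be a simplicial model of the $\infty$-category $\C^\mu$ of $\mu$-compact objects, and let $\E$ be the category of simplicial presheaves on $\A$.
\item $\C$ is pointed. Let $\A$ be as in (a), and let $\E$ be the category of pointed simplicial presheaves on $\A$.
\item $\C$ is punctual. Then $1$ is not initial. Let $\A$ be obtained by applying Lemma~\ref{l:separate} to the non-initial objects of $\C^\mu$, and let $\E$ be the category of simplicial presheaves on $\A$.
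\end{enumerate}
In each case the restricted Yoneda functor exhibits $\C$ as an accessible localization of the corresponding $\infty$-category of (pointed) presheaves. In case (c) this holds because $\emptyset$ is strict, so that each presheaf $\Map(-,X)$ on $\C^\mu$ is right Kan extended from the non-initial objects.

Let $\ell:\E\to\C$ be the localization functor. A map in $\E$ will be called a \textbf{weak equivalence} if $\ell$ inverts it. These maps and the monomorphisms form a left proper combinatorial model structure presenting $\C$. Weak equivalences include the objectwise ones, and they are closed under filtered colimits.

An \textbf{element} of $X\in\E$ of \textbf{sort} $(a,n)$ is an $n$-simplex of $X(a)$. The weak equivalences form an accessible, accessibly embedded subcategory of the arrow category~\cite[A.2.6.6]{Lur}. By~\cite[Theorem 2.19]{AR} we can therefore fix an uncountable regular cardinal $\kappa$, larger than the size of $\A$, with the following property. Here \textbf{small} means having fewer than $\kappa$ elements.
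\begin{itemize}
\item[(E1)] Every morphism from an arrow between small objects to a weak equivalence factors through a weak equivalence between small objects.
\end{itemize}

The set of \textbf{points} of $X$ is $\pt(X)=\Hom_\E(1,X)$ in cases (b) and (c). In case (a) we put $\pt(X)=\emptyset$ by convention. The \textbf{core} $\Core(X)$ is the union of the images of the points. We call $X$ \textbf{separated} if distinct points have disjoint images. A map into $X$ is \textbf{constant} if it factors through a point. In case (c) we have $\pt(X)=X(t)_0$, and Lemma~\ref{l:separate} says that the representables $y(a)$ are separated. Inspecting the maps $\partial\Delta^n\times y(a)\to\Delta^n\times y(a)$ and their pointed versions, we find:
\begin{itemize}
\item[(E2)] Each generating projective cofibration is a core-containing inclusion of small separated objects, preceded, in case (c) with $n=0$, by a coproduct of copies of $\emptyset\to1$.
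\end{itemize}
The next property is where punctuality enters.
\begin{itemize}
\item[(E3)] In case (c), a presheaf which is weakly equivalent to the empty one is empty, and $\pi_0X(t)\to\pi_0\Map_\C(1,\ell X)$ is surjective for every $X$.
\end{itemize}
Indeed, no object of $\A$ maps to $\emptyset$ in $\C$. For the second claim, write $X$ as a homotopy colimit of representables.

\section{Structures with fillers}\label{s:fillers}

\subsection{A tower of Grothendieck constructions}
We define signatures $\Sigma$ and their categories of structures $\Str(\Sigma)$ by a simultaneous transfinite recursion, starting from $\Str(\emptyset)=\E$.

\begin{defn}
A \textbf{signature} is a well-ordered set $\Sigma$ of \textbf{types}, together with an inclusion $K_b\subseteq L_b$ in $\Str(\Sigma_{<b})$ for each $b\in\Sigma$. A \textbf{structure} $X$ consists of an object $X^\flat\in\E$ and, for each $b$, a factorization
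\[
\pt(X^\flat)\longrightarrow X(b)\longrightarrow\Hom(L_b,X_{<b})
\]
of the map which sends a point to the corresponding constant map. Here $X_{<b}$ is the $\Sigma_{<b}$-structure given by the earlier data, and these data extend each point of $X^\flat$ to a map $1\to X_{<b}$. Morphisms are defined in the evident way. The elements of $X(b)$ are called \textbf{fillers} of type $b$.
\end{defn}

In other words, we take inverse limits at limit stages, and
\[
\Str(\Sigma_{\le b})=\int_{X\in\Str(\Sigma_{<b})}\Fact\bigl(\pt(X^\flat)\to\Hom(L_b,X)\bigr),
\]
where $\Fact$ is the category of factorizations of a map of sets.

The \textbf{elements} of $X$ are its fillers and the elements of $X^\flat$. Structures are the algebras of a many-sorted equational theory whose operations are unary, apart from the base points in case (b). Hence $\Str(\Sigma)$ is locally presentable, limits and connected colimits are computed sortwise, and unions of substructures are substructures. We put $\pt(X)=\pt(X^\flat)$ and use the terms core, separated and constant as before. A filler is \textbf{proper} if it is not in the core. A structure $X$ is \textbf{small} if $X^\flat$ is small and $X$ has fewer than $\kappa$ proper fillers. A map $f$ is a \textbf{weak equivalence} if $f^\flat$ is one.

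We regard a $\Sigma_{<b}$-structure, and in particular an object of $\E$, as a $\Sigma$-structure with no proper fillers of types $\ge b$. This is left adjoint to the projection. The functor $X\mapsto X(b)$ is represented by the structure $D_b$ obtained from $L_b$ by adding one filler of type $b$ over the identity. We identify a filler $\beta\in X(b)$ with the corresponding map $\beta:D_b\to X$. Its sets of \textbf{inputs} and, if it is proper, of \textbf{outputs} are
\[
\In\beta=\beta(K_b),\qquad \Out\beta=\beta(D_b\setminus K_b).
\]
Note that $\beta\in\Out\beta$. We write $x\prec y$ if some proper filler has $x$ as an input and $y$ as an output.

Two fillers of type $b$ are \textbf{parallel} if they agree on $K_b$. A structure is \textbf{functional} if parallel fillers are equal. It is \textbf{complete} if every map $K_b\to X$ extends to exactly one filler, for every $b$.

\subsection{Locally free structures}
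For a congruence $R$ on $K_b$, let $\langle R\rangle$ be the least congruence on $L_b$ which contains $R$ and which relates proper fillers $\varepsilon,\varepsilon'$ of a common type $e$ whenever it relates $\varepsilon(k),\varepsilon'(k)$ for all $k\in K_e$. If a map from $L_b$ to a functional structure identifies the pairs in $R$, then it identifies those in $\langle R\rangle$.

\begin{defn}
A structure is \textbf{locally free} if the following axioms hold.
\begin{enumerate}[(F1)]
\item It is separated. A proper filler of type $b$ has no output in the core, and its restriction to $K_b$ is not constant.
\item If proper fillers $\delta,\gamma$ of types $d\le c$ have a common output, then $\delta\in\Out\gamma$.
\item The relation $\prec$ has no cycles.
\item If $\gamma$ is proper of type $c$, then $\ker(\gamma|_{L_c})\subseteq\langle\ker(\gamma|_{K_c})\rangle$.
\end{enumerate}
It is \textbf{bounded} if each element is an output of fewer than $\kappa$ fillers.
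\end{defn}

Axiom (F3) implies that $\In\gamma\cap\Out\gamma=\emptyset$. It does allow infinite descending chains.

\begin{defn}
A substructure $Y\subseteq X$ is \textbf{closed} if it contains every point whose image it meets and every proper filler which has an output in $Y$. A closed substructure is
\begin{enumerate}
\item \textbf{protected} if no filler of $Y$ is parallel to a different filler of $X$;
\item \textbf{admissible} if $X$ is locally free, $Y$ contains $\Core(X)$, and $Y$ contains every filler all of whose inputs lie in $Y$.
\end{enumerate}
A \textbf{block} is an admissible inclusion $K\subseteq L$ of small structures which is a weak equivalence. In case (c) we also require that $K^\flat\neq\emptyset$.
\end{defn}

\begin{lem}\label{l:saturated}
There is a signature $\Sigma$ such that every $K_b\subseteq L_b$ is a block, and every block in $\Str(\Sigma)$ is isomorphic to some $K_b\subseteq L_b$.
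\end{lem}
\begin{proof}
Define $\Sigma_\alpha$ for $\alpha\le\kappa$ as follows. Start with the empty signature and take unions at limits. Obtain $\Sigma_{\alpha+1}$ by appending one type for each isomorphism class of blocks in $\Str(\Sigma_\alpha)$. Appending types does not affect whether an inclusion is a block. A small $\Sigma_\kappa$-structure has fewer than $\kappa$ proper fillers, so it comes from some $\Sigma_\alpha$ with $\alpha<\kappa$. Hence $\Sigma=\Sigma_\kappa$ works.
\end{proof}

We fix this signature from now on. If $\gamma$ is proper of type $c$, then $\gamma$ is the only filler of type $\ge c$ in $\Out\gamma$. For $d=c$, axiom (F2) therefore says that $\delta=\gamma$. If $\delta\in\Out\gamma$ is a proper filler other than $\gamma$, then it is the image of a filler in $L_c\setminus K_c$. Since $K_c\subseteq L_c$ is admissible we get
\begin{equation}\label{e:nest}\tag{$*$}
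\Out\delta\subseteq\Out\gamma,\qquad \In\delta\subseteq\In\gamma\cup\Out\gamma,\qquad \In\delta\cap\Out\gamma\neq\emptyset .
\end{equation}

\begin{lem}\label{l:elem}\
\begin{enumerate}[(i)]
\item Each of the properties locally free, functional and bounded passes to substructures which contain every point whose image they meet. Each also passes to unions of chains of closed embeddings, and every term of such a chain is closed in the union.
\item Let $K\subseteq L$ be admissible and let $K\to X$ be any map to a locally free structure. Then $P=X\amalg_KL$ is locally free and $X\subseteq P$ is admissible. If $X$ is functional, then it is protected in $P$.
\item Let $X$ be locally free and functional, and let $h:K_b\to X$ be a map which extends to no filler. Then $X\amalg_{K_b}D_b$ is locally free, and $X$ is protected in it.
\item In a bounded locally free structure, every set of fewer than $\kappa$ elements lies in a small closed substructure.
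\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the definitions, because the inclusions concerned preserve and reflect the core.

For (ii), the elements of $P$ are those of $X$ and those of $L\setminus K$, and $\Core(P)=\Core(X)$. A proper filler in $X$ has its inputs and outputs in $X$. A filler in $L\setminus K$ has all its outputs, and at least one input, in $L\setminus K$. This gives (F1), (F2) and the assertions about $X$. It also shows that a cycle of $\prec$ would lie entirely in $X$ or entirely in $L\setminus K$, which gives (F3). Axiom (F4) holds because $L\to P$ identifies only elements of $K$.

For (iii), note that $h$ is not constant, since constant maps extend to fillers. We are adding to $X\amalg_{K_b}L_b$ one filler $\gamma$, whose inputs lie in $X$ and whose outputs are exactly the elements outside $X$. Every other proper filler with an output outside $X$ lies in $\Out\gamma$ and has type $<b$. The axioms now follow as in (ii). The only filler outside $X$ with all its inputs in $X$ is $\gamma$, so $X$ is protected.

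For (iv), enlarge the set countably many times. At each step add the substructure it generates, the points whose images it meets, and the proper fillers with an output in it. Fillers in the core are not outputs and generate nothing outside the image of their point. Hence the number of elements other than core fillers stays below $\kappa$.
\end{proof}

\section{Completion and limits}\label{s:completion}

\subsection{Collapses}\label{ss:collapse}
A pushout as in Lemma~\ref{l:elem}(ii) may fail to be functional, because identifying inputs can make fillers parallel. We will repair this one pair at a time.

Let $X$ be locally free, and let $\beta\ne\beta'$ be parallel proper fillers of type $b$ such that the maps $\beta,\beta':D_b\to X$ have the same kernel. Put
\[
T=\Core(X)\cup\In\beta,\qquad B=\Out\beta,\qquad B'=\Out\beta'.
\]
These three sets are disjoint. There is an isomorphism $\varphi:T\cup B\to T\cup B'$ which fixes $T$ and sends $\beta$ to $\beta'$. We call $x\in B$ and $\varphi(x)$ \textbf{twins}. The quotient map $q:X\to X'$ which identifies all twins is called a \textbf{collapse}. It is bijective on cores and reflects the core.

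\begin{lem}\label{l:collapse}
The structure $X'$ is locally free.
\end{lem}
\begin{proof}
Let $\delta$ be a proper filler with an output in $B$. By (F2) and~\eqref{e:nest} there are two possibilities. If its type is $\le b$, then $\delta\in B$, $\Out\delta\subseteq B$ and $\In\delta\subseteq\In\beta\cup B$. If its type is $>b$, then $\beta\in\Out\delta$, and some input of $\beta$ is an output of $\delta$. The same holds for $B'$. Axiom (F1) is clear, and we check the other three.

(F2). Suppose that $q\delta$ and $q\gamma$, of types $d\le c$, have a common output. It suffices to find representatives with a common output in $X$. By symmetry we may assume that $x\in B\cap\Out\delta$ and $\varphi(x)\in\Out\gamma$. If $d\le b$, replace $\delta$ by $\varphi(\delta)$. Otherwise $\beta\in\Out\delta$ and $\beta'\in\Out\gamma$. Choose $z\in\In\beta\cap\Out\delta$ and $z'\in\In\beta'\cap\Out\gamma$. Since $\In\beta=\In\beta'$, we have $z\in\In\gamma\cup\Out\gamma$ and $z'\in\In\delta\cup\Out\delta$. If neither $z$ nor $z'$ were a common output we would get $z\prec z'\prec z$, which is impossible.

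(F3). Consider a $\prec$-chain in $X$ from some $w\in B\cup B'$ to some $y\in B$. Let its last step $x\prec y$ be witnessed by $\delta$. There is no chain from $w$ to an element $z\in\In\beta$, because $z\prec w$. Hence $\delta$ cannot have type $>b$, and $x\notin\In\beta$. So $\delta\in B$ and $x\in B$. By induction the whole chain and its witnesses lie in $B$. The same holds for $B'$.

A cycle in $X'$ lifts to relations $x_i\prec y_i$ in $X$, for $i\in\mathbb Z/n$, with $q(y_i)=q(x_{i+1})$. As $X$ has no cycles, $y_i\neq x_{i+1}$ for some $i$. Cutting at all such indices gives chains which begin and end in $B\cup B'$. Each of them lies in $B$ or in $B'$. Applying $\varphi^{-1}$ to those in $B'$ produces a cycle in $X$, a contradiction.

(F4). Let $\gamma$ be proper of type $c$, and write $\sim$ for $\langle\ker(\gamma|_{K_c})\rangle$. It suffices to show that $q\gamma(l)=q\gamma(l')$ implies $l\sim l'$. By (F4) in $X$ we may assume that $\gamma(l)=\beta(n)$ and $\gamma(l')=\beta'(n)$ are twins. If $l,l'\in K_c$, then the pair already lies in $\ker(q\gamma|_{K_c})$, which is all that (F4) requires. By (F3) in $X'$, the only other case is $l,l'\notin K_c$. Then $c>b$, and $\beta=\gamma(\varepsilon)$, $\beta'=\gamma(\varepsilon')$ for proper fillers $\varepsilon,\varepsilon'$ of $L_c$. The map $\gamma$ identifies corresponding inputs of $\varepsilon$ and $\varepsilon'$, so $\varepsilon\sim\varepsilon'$. Hence $l\sim\varepsilon(n)\sim\varepsilon'(n)\sim l'$.
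\end{proof}

A \textbf{collapse sequence} is a continuous transfinite sequence $X_0\to X_1\to\cdots$ of collapses. An equality of elements at a limit stage already holds at an earlier stage. It follows that all terms are locally free, and that all the maps are bijective on cores and reflect the core.

If $Y\subseteq X_0$ is protected, then it contains neither of the fillers being collapsed. Being closed, it is disjoint from $B\cup B'$. By induction $Y$ stays embedded and protected in every term, and it is its own preimage.

\begin{pro}\label{p:functional}\
\begin{enumerate}[(i)]
\item Every locally free $X$ admits a collapse sequence which consists of weak equivalences and ends in a functional structure $X_\infty$. If $Z$ is functional in all the types in which $X$ has proper fillers, then every map $X\to Z$ factors uniquely through $X_\infty$.
\item Let $X$ be locally free and functional in types $<c$. Let $\gamma$ be proper of type $c$, and put $T=\Core(X)\cup\In\gamma$. Then $(T\amalg_{K_c}L_c)_\infty\to X$ is injective, with image $(T\cup\Out\gamma)\setminus\{\gamma\}$.
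\end{enumerate}
\end{pro}
\begin{proof}
The universal property in (i) is clear once the sequence exists. We prove the rest by a joint induction along $\Sigma$.

Assume (i) for structures whose proper fillers all have type $<c$. By Lemma~\ref{l:elem} the structure $T\amalg_{K_c}L_c$ is of this kind, and $T$ is protected in it. So the map in (ii) exists and has the stated image. It is injective on $T$, and it sends the complement of $T$ into $\Out\gamma$, which is disjoint from $T$. By (F4), two elements of $L_c$ with the same image in $X$ are related by $\langle\ker(\gamma|_{K_c})\rangle$, so they are already equal in $(T\amalg_{K_c}L_c)_\infty$. This proves (ii) for $c$. We note two consequences. The kernel of $\gamma$ depends only on $\gamma|_{K_c}$. Also $T\subseteq T\cup\Out\gamma$ is a weak equivalence, since $K_c^\flat\to L_c^\flat$ is a trivial cofibration.

Now assume (ii) for all types in some initial segment of $\Sigma$, and suppose that the types of the proper fillers of $X$ lie in that segment. If $X$ is not functional, choose parallel fillers $\beta\neq\beta'$ of least possible type. By (F1) both are proper. By the above they have the same kernel, so they define a collapse $q$. This map is a pushout, along a monomorphism, of the folding map $T\cup B\cup B'\to T\cup B$. The folding map has a section which is a pushout of $T\subseteq T\cup B'$, so it is a weak equivalence. By left properness $q$ is a weak equivalence too. Iterate this transfinitely. The process stops because the kernel grows at each step.
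\end{proof}

\subsection{Free completion}
Let $\M^\circ\subseteq\Str(\Sigma)$ be the full subcategory of complete, bounded, locally free structures.

\begin{pro}\label{p:complete}\
\begin{enumerate}[(i)]
\item Let $X$ be locally free, functional and bounded. Then its reflection $\widehat X$ into complete structures lies in $\M^\circ$. The map $X\to\widehat X$ is a closed embedding which contains the core and is a weak equivalence.
\item If $Z\in\M^\circ$ and $X\subseteq Z$ is closed, then $\widehat X\to Z$ is a closed embedding.
\end{enumerate}
\end{pro}
\begin{proof}
Put $X^0=X$. Given $X^\alpha$ and a map $h:K_c\to X^\alpha$ which extends to no filler, let $X^{\alpha+1}=(X^\alpha\amalg_{K_c}D_c)_\infty$. By Lemma~\ref{l:elem}(iii) and Proposition~\ref{p:functional}, this is locally free and functional, and $X^\alpha\to X^{\alpha+1}$ is a core-containing closed embedding and a weak equivalence. It is bounded, as fewer than $\kappa$ elements were added. Take unions at limits. After running through all unsolved problems $\kappa$ times we reach a complete structure, since each $K_c$ has fewer than $\kappa$ generators. A map to a complete structure extends uniquely over each step. This proves (i).

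For (ii) we show by induction that $X^\alpha\to Z$ is a closed embedding. Let $\gamma$ be the filler of $h$ in $Z$. It is not in the closed substructure $X^\alpha$, although its inputs are. So it is proper and $\Out\gamma\cap X^\alpha=\emptyset$. By (F4), as in Proposition~\ref{p:functional}(ii), the map $X^{\alpha+1}\to Z$ is injective with image $X^\alpha\cup\Out\gamma$. Let $\delta$ be a proper filler with an output in $\Out\gamma$. If its type is $\le c$, then $\delta\in\Out\gamma$. Otherwise, by~\eqref{e:nest}, some input of $\gamma$ is an output of $\delta$, and so $\delta\in X^\alpha$. Hence the image is closed.
\end{proof}

\subsection{Closure under limits}
An element which is not an output of type $d$ can become one after a collapse. The next lemma says that this only happens in a well-founded way. Call a non-empty subset $M$ of a locally free structure \textbf{$d$-evasive} if every proper filler of type $\le d$ with an output in $M$ has type $<d$ and has an input in $M$.

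\begin{lem}\label{l:evasive}
Let $P_0\to P_1\to\cdots$ be a collapse sequence and let $M\subseteq P_0$ be $d$-evasive. Then the image of $M$ in $P_\tau$ is not contained in $\Out\delta$ for any proper filler $\delta$ of type $d$.
\end{lem}
\begin{proof}
We use induction on $\tau$, for all $d$ at once, and denote images in $P_\rho$ by a subscript $\rho$. Suppose that $M_\tau\subseteq\Out\delta$. Consider the first stage at which some $m\in M$ becomes an output of type $d$. This is a successor $\rho+1\le\tau$. Let $\beta,\beta'$, of type $b$, be the fillers collapsed in $P_\rho$. We may assume that $m_\rho\in B'$ and that its twin is an output of a filler $\eta$ of type $d$. By (F2) we have $\eta_\tau=\delta$. If $d\le b$, then $m_\rho$ would be an output of $\varphi(\eta)$. Hence $d>b$ and $\beta\in\Out\eta$.

The set $M_\rho$ misses $\Out\eta$ by the choice of $\rho$, and it misses $\In\eta$ because $M_\tau\subseteq\Out\delta$. By~\eqref{e:nest} it therefore misses $\In\beta=\In\beta'$.

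Let $M'\subseteq M$ be the non-empty set of elements which map into $B'$. Let $\varepsilon$ be a proper filler of $P_0$ of type $\le b$ with an output in $M'$. It has an input $m'\in M$, and $\varepsilon_\rho\in B'$. So $m'_\rho\in\In\beta'\cup B'$, and hence $m'\in M'$. In particular $\varepsilon_\rho\neq\beta'$, so $\varepsilon$ has type $<b$. Thus $M'$ is $b$-evasive and $M'_\rho\subseteq\Out\beta'$, which contradicts the induction hypothesis.
\end{proof}

\begin{pro}\label{p:products}
The subcategory $\M^\circ$ is closed under non-empty products.
\end{pro}
\begin{proof}
Let $Z=\prod_iX_i$. It is complete and separated, and an element of $Z$ is in the core exactly when all its coordinates are. If $x\in\Out\delta$, then $x_i$ is outside the core exactly when $\delta_i$ is proper, and in that case $x_i\in\Out\delta_i$. This gives (F1). It also gives (F2) for equal types: use (F2) in the coordinates where $x_i$ is outside the core, and separatedness in the others. Boundedness then follows by looking at one coordinate outside the core. If $x\prec y$ and $x_i$ is outside the core, then $x_i\prec y_i$ and $y_i$ is outside the core. This gives (F3).

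It remains to prove (F2) for $d<c$, and (F4), for each proper $\gamma\in Z(c)$. We use induction on $c$. Write $K=K_c$ and $L=L_c$, and choose a projection $\pi:Z\to X$ such that $\pi\gamma$ is proper. Put $T=\Core(X)\cup\In\pi\gamma$, and let
\[
T\amalg_KL=P_0\to P_1\to\cdots\to P_\infty\subseteq X
\]
be the sequence given by Proposition~\ref{p:functional}. Let $q_\rho:L\to P_\rho$ be the induced maps. The substructure $T$ is closed in each $P_\rho$, and $q_\rho^{-1}(T)=K$. We identify $L\setminus K$ with $P_0\setminus T$.

\medskip
\noindent\textbf{Claim.} \emph{Let $\delta$ and $\bar\delta$ be proper fillers of type $d<c$ in $Z$ and in $P_\rho$ respectively. Suppose that the set
\[
M=\{m\in L\setminus K:\ \gamma(m)\in\Out\delta,\ q_\rho(m)\in\Out\bar\delta\}
\]
is non-empty. Then there is a proper $\varepsilon\in L(d)$ with $\gamma(\varepsilon)=\delta$ and $q_\rho(\varepsilon)=\bar\delta$.}

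The images of $\delta$ and $\bar\delta$ in $X$ are proper and have a common output, so both equal $\pi\delta$. A proper filler $\varepsilon$ of $L$ with an output in $M$ lies in $L\setminus K$, so $\gamma(\varepsilon)$ and $q_\rho(\varepsilon)$ are proper. If some such $\varepsilon$ has type $d$, then it is as required, by (F2) for equal types.

Suppose that there is none, and let $\varepsilon$ be of type $<d$ with an output in $M$. By induction $\gamma(\varepsilon)\in\Out\delta$. So by~\eqref{e:nest} the filler $\varepsilon$ has an input $m'$ with $\gamma(m')\in\Out\delta$. We also have $q_\rho(\varepsilon)\in\Out\bar\delta$, so $q_\rho(m')\in\In\bar\delta\cup\Out\bar\delta$. The image of $q_\rho(m')$ in $X$ lies in $\Out\pi\delta$, and therefore $q_\rho(m')\in\Out\bar\delta$. Since $T$ is closed and does not contain $\bar\delta$, we have $m'\notin K$. Thus $m'\in M$. So $M$ is $d$-evasive, which contradicts Lemma~\ref{l:evasive}. This proves the claim.

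\medskip
\noindent\textbf{Axiom (F2).} Let $\delta$ be proper of type $d<c$ with an output $\gamma(m)$, where $m\in L\setminus K$. Then $\pi\delta$ is proper, and it lies in $P_\infty$ by (F2) in $X$. The claim with $\bar\delta=\pi\delta$ gives $\delta=\gamma(\varepsilon)$. As $\pi\delta\notin T$ we have $\varepsilon\notin K$, so $\delta\in\Out\gamma$.

\medskip
\noindent\textbf{Axiom (F4).} Write $\sim$ for $\langle\ker(\gamma|_K)\rangle$. Call a pair $(x,y)$ in $L$ \emph{bad} if $\gamma(x)=\gamma(y)$ but $x\not\sim y$, and suppose that bad pairs exist. All of them are identified by $q_\infty$, and none by $q_0$. So the first stage at which one is identified is a successor $\rho+1$. Let $\beta,\beta',B,\varphi$ describe the collapse of $P_\rho$, of type $b<c$. Put
\[
M=\{x\in L:\ q_\rho(x)\in B,\text{ and } q_\rho(y)=\varphi q_\rho(x)\text{ for some bad pair }(x,y)\}.
\]
This is a non-empty subset of $L\setminus K$. We will show that it is $b$-evasive, contradicting Lemma~\ref{l:evasive}.

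Take $(x,y)$ as in the definition of $M$, and suppose that $x=\varepsilon(n)$ is an output of a proper filler $\varepsilon$ of type $e\le b$. Then $q_\rho(\varepsilon)\in B$. Moreover $\gamma(y)\in\Out\gamma(\varepsilon)$ and $q_\rho(y)\in\Out\varphi q_\rho(\varepsilon)$. The claim provides a proper $\varepsilon'\in L(e)$ with
\[
\gamma(\varepsilon')=\gamma(\varepsilon),\qquad q_\rho(\varepsilon')=\varphi q_\rho(\varepsilon).
\]
The pair $(\varepsilon'(n),y)$ is identified by both $\gamma$ and $q_\rho$, so $\varepsilon'(n)\sim y$ by the choice of $\rho$. Hence $\varepsilon\not\sim\varepsilon'$, and so $(\varepsilon(k),\varepsilon'(k))$ is bad for some $k\in K_e$. The images $q_\rho\varepsilon(k)$ and $\varphi q_\rho\varepsilon(k)$ of this pair must be distinct, so $q_\rho\varepsilon(k)\in B$. Thus $\varepsilon(k)\in M$. Since $\beta$ has no input in $B$, we also get $q_\rho(\varepsilon)\neq\beta$, that is, $e<b$.
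\end{proof}

In cases (b) and (c) the terminal structure is its own core, so it lies in $\M^\circ$. In these cases we put $\M=\M^\circ$. In case (a) we obtain $\M$ from $\M^\circ$ by adding the terminal structure $1$. Note that in case (a) there is no map from $1$ to an object of $\M^\circ$. Indeed, the image of the filler for the block $\{0\}\times y(a)\subseteq\Delta^1\times y(a)$ would be proper and would have an input which is also an output.

\begin{thm}\label{t:limits}
The full subcategory $\M\subseteq\Str(\Sigma)$ is reflective and locally presentable.
\end{thm}
\begin{proof}
We apply Theorem~\ref{t:ar}. Closure under products follows from Proposition~\ref{p:products}. The equalizer of two maps $X\rightrightarrows Y$ in $\M^\circ$ is complete. Since $Y$ is separated, the equalizer contains every point whose image it meets. So it lies in $\M^\circ$ by Lemma~\ref{l:elem}(i). Equalizers involving $1$ are trivial.

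Let $\lambda>\kappa+|\Sigma|$ be regular. A $\lambda$-filtered colimit of complete structures is complete. A failure of one of (F1)--(F4), or of boundedness, is witnessed by at most $\kappa$ elements and equations between them, together with the failure of some conditions which all maps preserve. A failure in the colimit therefore lifts to some term of the diagram. Finally, in case (a) a filtered diagram which takes the value $1$ is cofinally terminal.
\end{proof}

\section{The model structure}\label{s:model}

\subsection{Cell complexes}
Let $r:\Str(\Sigma)\to\M$ be the reflection. Let $I_0$ be the set of maps $rK\to rL$, where $K\subseteq L$ ranges over the small admissible inclusions up to isomorphism. Let $J_0\subseteq I_0$ consist of the maps coming from blocks. In cases (a) and (b) put $I=I_0$ and $J=J_0$. In case (c) we need further generators, which change the set of points:
\[
I=I_0\cup\{r\emptyset\to 1\},\qquad J=J_0\cup\{r\{0\}\to r\Delta^1,\ r\{1\}\to r\Delta^1\}.
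\]
Here simplicial sets are regarded as constant presheaves. We refer to a pushout along $\{i\}\subseteq\Delta^1$, or along its reflection, as attaching a \textbf{whisker}.

Every object of $\M$ has the extension property with respect to $J$. For $J_0$ this follows from completeness and Lemma~\ref{l:saturated}. The other two maps admit retractions.

\begin{lem}\label{l:cells}
Let $f:X\to Y$ be a map in $\M$ with $X\in\M^\circ$.
\begin{enumerate}[(i)]
\item If $f$ is in $I$-cell, then $Y\in\M^\circ$ and $f$ is a closed embedding. If $f$ is in $I_0$-cell, then its image contains the core. If $f$ is in $J$-cell, then it is in $I$-cell and is a weak equivalence.
\item If $Y\in\M^\circ$ and $f$ is a closed embedding, then $f$ is in $I$-cell. If in addition $f$ is a weak equivalence whose image contains the core, then $f$ is in $J_0$-cell.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $K\subseteq L$ be small and admissible, and let $K\to X$ be a map. By Lemma~\ref{l:elem}(ii) and Proposition~\ref{p:functional}, the structure $(X\amalg_KL)_\infty$ is locally free and functional, and $X$ is a closed substructure containing its core. It is bounded because $L$ is small. By Proposition~\ref{p:complete} its completion lies in $\M^\circ$, and so it is the pushout of $rK\to rL$ in $\M$. This pushout receives a weak equivalence from $X\amalg_KL$. Hence it receives one from $X$ if $K\subseteq L$ is a block.

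In the same way, a pushout of $r\emptyset\to1$ is the completion of $X\amalg1$, and a transfinite composite is the completion of the union. Finally, a whisker is attached by adding a point and then using the admissible inclusion $\partial\Delta^1\subseteq\Delta^1$. The result is the completion of $X\amalg_{\{i\}}\Delta^1$, which is weakly equivalent to $X$.

(ii) We build a chain of closed complete substructures $X^\alpha\subseteq Y$, using Proposition~\ref{p:complete}(ii) at every stage. Let $X^0$ be the completion of $X\cup\Core(Y)$. It is obtained from $X$ by attaching one cell $r\emptyset\to1$ for each missing point. At limits take the completion of the union.

If $X^\alpha\ne Y$, choose a small closed $L\subseteq Y$ not contained in $X^\alpha$, and put $K=L\cap X^\alpha$. The inclusion $K\subseteq L$ is admissible, because $X^\alpha$ is closed and complete and $Y$ is functional. Let $X^{\alpha+1}$ be the completion of the closed substructure $X^\alpha\cup L=X^\alpha\amalg_KL$. This is a pushout of $rK\to rL$. The chain eventually exhausts $Y$, which proves the first assertion.

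For the second we have $X^0=X$, and by induction $X^\alpha\subseteq Y$ is a weak equivalence. We need to enlarge $L$ so that $K\subseteq L$ is a block. Start with $L^0=L$, and write $u_n$ for the inclusion $(L^n\cap X^\alpha)^\flat\subseteq(L^n)^\flat$. By (E1), the morphism from $u_n$ to $(X^\alpha)^\flat\subseteq Y^\flat$ factors through a weak equivalence $w_n$ between small objects. By Lemma~\ref{l:elem}(iv) we can choose a small closed $L^{n+1}\supseteq L^n$ containing the image of the target of $w_n$. This gives a sequence $u_0\to w_0\to u_1\to\cdots$. Its colimit is a weak equivalence, so $\bigcup_nL^n$ is the required enlargement. In case (c) the corresponding $K^\flat$ is non-empty by (E3).
\end{proof}

In case (c), no block creates new points. The next lemma lets us reduce to maps which do not create any either.

\begin{lem}\label{l:points}
In case (c), the map $\pi_0Y^\flat(t)\to\pi_0\Map_\C(1,\ell Y^\flat)$ is bijective for every $Y\in\M$.
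\end{lem}
\begin{proof}
Let $Y^\flat\to R$ be a fibrant replacement in the localized model structure on $\E$. The assertion holds for $R$. By (E3) every point of $R$ is joined by an edge to the image of a point of $Y^\flat$. So by attaching whiskers in $\E$ we obtain a factorization $Y^\flat\to Y_1\to R$ in which the second map is surjective on points.

Factor this second map as $Y_1\to Z_1\to R$, by the small object argument for core-containing inclusions of small separated presheaves. By (E2) the map $Z_1\to R$ is an objectwise weak equivalence. Now collapse the whiskers, that is, let $Z=Z_1\amalg_{Y_1}Y^\flat$. Then $Z_1\to Z$ is an objectwise weak equivalence, so the assertion holds for $Z$. Moreover $Y^\flat\subseteq Z$ is a core-containing inclusion of separated presheaves and a weak equivalence.

The structure $Y\amalg_{Y^\flat}Z$ has the same proper fillers as $Y$, so it is locally free, functional and bounded. By Lemma~\ref{l:cells}(ii) the inclusion of $Y$ into its completion is in $J_0$-cell, and therefore has a retraction. Hence $Y^\flat$ is a retract of $Z$, and the assertion follows.
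\end{proof}

\subsection{Verification of the axioms}

\begin{thm}\label{t:model}
The sets $I$ and $J$ generate a combinatorial model structure on $\M$ whose weak equivalences $\W$ are created by $(-)^\flat:\M\to\E$. It presents $\C$, every object of $\M$ is fibrant, and every object of $\M^\circ$ is cofibrant.
\end{thm}

We divide the proof into five claims. The first three are the hypotheses of Theorem~\ref{t:hov}. In case (a) every map out of $1$ in $\M$ is an isomorphism, so in claims 1 and 3 we need only consider maps whose domain lies in $\M^\circ$.

\begin{enumerate}
\item \textbf{$J$-cell is contained in $\W\cap I$-cof.}
\begin{proof}
This is part of Lemma~\ref{l:cells}(i).
\end{proof}

\item \textbf{$I$-inj is contained in $\W\cap J$-inj.}
\begin{proof}
Let $p$ be in $I$-inj. By adjunction and (E2), the map $p^\flat$ has the right lifting property with respect to the generating projective cofibrations. So it is an objectwise weak equivalence. By the first claim $p$ is also in $J$-inj.
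\end{proof}

\item \textbf{$\W\cap I$-cof is contained in $J$-cof.}
\begin{proof}
Let $f:X\to Y$ be in $\W\cap I$-cof. We first factor $f$ as $X\to X'\to Y$, with the first map in $J$-cell and the second surjective on points. In cases (a) and (b) take $X'=X$. In case (c), Lemma~\ref{l:points} shows that every point of $Y$ is joined to the image of a point of $X$ by a zigzag of edges. We obtain $X'$ by attaching whiskers along these zigzags.

Next factor $X'\to Y$ as $pi$, with $i$ in $I_0$-cell and $p$ in $I_0$-inj. Since $p$ is surjective on points, it is in $I$-inj, and hence in $\W$. So $i\in\W$, and Lemma~\ref{l:cells} shows that $i$ is in $J_0$-cell. As $f$ lifts against $p$, it is a retract of a map in $J$-cell.
\end{proof}

\item \textbf{All objects are fibrant, and those of $\M^\circ$ are cofibrant.}
\begin{proof}
We have seen that every object has the extension property with respect to $J$. If $X\in\M^\circ$, then the initial structure is a closed substructure of $X$. Its completion is the initial object of $\M$, and is closed in $X$ by Proposition~\ref{p:complete}(ii). Now apply Lemma~\ref{l:cells}(ii).
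\end{proof}

\item \textbf{$\M$ presents $\C$.}
\begin{proof}
Let $Q$ be the projective cofibrant replacement functor on $\E$ given by the small object argument. By (E2) each $QX$ is separated. As a structure it has no proper fillers, so $QX\to(rQX)^\flat$ is a weak equivalence by Proposition~\ref{p:complete}(i). It follows that $rQ:\E\to\M$ preserves weak equivalences, and that we have natural weak equivalences
\[
X\longleftarrow QX\longrightarrow(rQX)^\flat,\qquad rQ(Y^\flat)\longrightarrow Y.
\]
Hence $rQ$ and $(-)^\flat$ induce inverse equivalences of $\infty$-categorical localizations.
\end{proof}
\end{enumerate}

Case (a) of Theorem~\ref{t:model} is part (1) of the Main Theorem. Cases (b) and (c) are the pointed and punctual cases of part (2). Combinatorial model categories which present the same $\infty$-category are connected by a zigzag of Quillen equivalences (see~\cite{Dug} and~\cite[Remark A.3.7.7]{Lur}, or~\cite{Pav}). We therefore obtain the following.

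\begin{cor}
Every combinatorial model category is Quillen equivalent to a combinatorial one in which all objects are fibrant and all non-terminal objects are cofibrant. If it presents a pointed or punctual $\infty$-category, then the terminal object can be taken to be cofibrant as well.
\end{cor}

\section{Examples}\label{s:examples}

\subsection{Spaces, spectra and $\infty$-categories}
The pointed case applies to pointed spaces and to every presentable stable $\infty$-category.

The $\infty$-category $\Spc$ of spaces is punctual. More generally, so is any $\infty$-category of presheaves on a small $\infty$-category with a terminal object, since $\Map(1,-)$ is then an evaluation functor. This includes genuine $G$-spaces, which are presheaves on the orbit category. If $\D$ is pointed and presentable, then the Grothendieck construction $\int_{X\in\Spc}\D^X$ is punctual, because $\Map(1,-)$ is the projection to $\Spc$. For $\D$ the $\infty$-category of spectra this gives parametrized spectra. Finally, $\mathrm{Cat}_\infty$ is punctual, since every object of a colimit of $\infty$-categories comes from one of the terms.

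\begin{cor}
Each of the $\infty$-categories above is presented by a combinatorial model category in which every object is fibrant and cofibrant. In particular, the homotopy category of CW-complexes and the stable homotopy category are each the quotient of a locally presentable category by a homotopy relation.
\end{cor}

\subsection{Rings}
The zero ring is a strict terminal object among associative or commutative ring spectra. The next result covers these examples and completes the proof of part (2) of the Main Theorem.

\begin{pro}
If $\C$ is presentable with a strict terminal object, then it is presented by a combinatorial model category in which every object is fibrant and cofibrant.
\end{pro}
\begin{proof}
Let $\M$ be the model category of case (a). Call $X\in\M$ null if $X\to1$ is a weak equivalence. By strictness, an object which receives a map from a null object is null. Let $\M'\subseteq\M$ be spanned by $1$ and the non-null objects. The functor $r'$ which replaces each null object by $1$ is a reflection onto $\M'$. Its unit is a weak equivalence, so $\M'$ and $\M$ have the same localization.

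For large $\lambda$, the functor $\M\to\C$ preserves $\lambda$-filtered colimits and $1\in\C$ is $\lambda$-compact. So a $\lambda$-filtered colimit can be null only if one of its terms is. By Theorem~\ref{t:ar}, the category $\M'$ is locally presentable.

Give $\M'$ the weak equivalences and fibrations of $\M$. As cofibrations take those of $\M$ together with all maps to $1$. These classes are closed under retracts. In $\M'$ a weak equivalence with target $1$ is an isomorphism. So there are no new trivial cofibrations, and in a lifting problem of a map to $1$ against a trivial fibration, the latter is an isomorphism. This gives the lifting axioms. The factorizations in $\M$ of a map with non-null target stay in $\M'$, and a map to $1$ is both a cofibration and a fibration. Hence $\M'$ is a model category, generated by $r'(I)$ and $r'(J)$. All its objects are fibrant and cofibrant.
\end{proof}

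\subsection{Bipointed spaces}
We end with part (3) of the Main Theorem, which shows that part (1) cannot be improved without some hypothesis on $\C$.

\begin{pro}
No model category in which all objects are fibrant and the terminal object is cofibrant presents $\Spc_{S^0/}$.
\end{pro}
\begin{proof}
Suppose that $\N$ is such a model category. The maps from the terminal object to a bipointed space $(X,x_0,x_1)$ form the space of paths from $x_0$ to $x_1$. Taking $X$ to be a circle, we obtain two maps $p,q:1\to X$ in $\N$ which are not homotopic.

Let $V\to1$ be their equalizer. It is a monomorphism, so the diagonal $V\to V\times V$ is an isomorphism. Since $V$ is fibrant, this product is a homotopy product. So $V$ corresponds to a bipointed space whose diagonal is an equivalence, and such a space is contractible. Hence $V\to1$ is a trivial fibration. It has a section because $1$ is cofibrant. Therefore $p=q$, a contradiction.
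\end{proof}

\end{document}
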